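# Site and bond percolation on the weighted planar stochastic lattice lie outside the ordinary two-dimensional universality class

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we prove that neither site nor bond percolation on the weighted planar stochastic lattice (WPSL) belongs to the universality class of regular planar lattices, a claim that has so far rested on simulations. That class has two features: a conformally invariant scaling limit, and the exponents $\nu=4/3$, $\beta/\nu=5/48$, $\gamma/\nu=43/24$. We show that on the WPSL the first excludes the second, even if the lattice may be redrawn by an arbitrary random homeomorphism. If Cardy's formula holds in some drawing, the sites concentrate there on a set of zero area, so the formula fails in the usual drawing. If the ordinary scaling limit holds in some drawing, then $\nu>4/3$, $\beta/\nu>5/48$, $\gamma/\nu<43/24$ and $d_f<91/48$. All four strict inequalities go in the direction observed numerically. We do not decide whether such a drawing exists, and we do not compute the exponents.

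## I. Introduction

Percolation is the standard testing ground for the idea of universality [1]. Each site or bond of a lattice is opened independently with probability $p$, and one studies the resulting clusters. On a planar lattice of $N=L^2$ sites, the spanning probability $W$, the percolation strength $P$ and the mean cluster size $S$ are expected to behave at the threshold as

$$
\frac{dW}{dp}\sim L^{1/\nu},\qquad P\sim L^{-\beta/\nu},\qquad S\sim L^{\gamma/\nu}. \tag{1}
$$

The ordinary values are $1/\nu=3/4$, $\beta/\nu=5/48$ and $\gamma/\nu=43/24$. The spanning cluster then has mass $NP\sim L^{d_f}$ with $d_f=91/48$.

These numbers come from a conformally invariant scaling limit, in which crossing probabilities obey Cardy's formula [2]. Both the limit and the exponents are established for site percolation on the triangular lattice [3–5]. Disorder need not destroy the limit: a recent preprint proves the disorder-averaged Cardy formula for Voronoi percolation [6].

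The WPSL of Hassan, Hassan and Pavel [7] appears to be an exception. Hassan and Rahman simulated site percolation [8], and then site and bond percolation [9], on this lattice. They found $\nu\approx1.635$, $\beta/\nu\approx0.1357$ and $\gamma/\nu\approx1.728$, and concluded that the universality class is new. Kumar and Hassan have since extended the simulations to a porous variant [10]. To our knowledge no analytical argument supports the conclusion, and simulations cannot rule out a slow crossover to ordinary behavior.

In this article, we prove that the WPSL is not in the ordinary class. The proof is a dichotomy. Either no drawing of the lattice has the ordinary scaling limit, or all three exponents in Eq. (1) differ strictly from their ordinary values. The reason is that the areas of neighboring blocks are independent of their internal structure. No drawing can then make the crossing probabilities conformal and also spread the sites evenly.

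Several ideas are borrowed. That a singular volume measure changes exponents is the content of the Knizhnik–Polyakov–Zamolodchikov relation [11,12]. Defining a conformal structure by crossing probabilities follows Holden and Sun [13]. Magnifying an absolutely continuous measure until it forces a rigid structure is familiar from conformal dynamics [14]. Bounding $\nu$ through the sensitivity of a probability to $p$ goes back to Chayes et al. [15], and two-point four-arm estimates are standard for pivotal sites [16].

The article is arranged as follows. Section II describes the lattice. Section III states the results and proves the singularity of the volume measure. Section IV converts it into a finite-size scaling estimate. Section V treats $W$, $P$ and $S$ in turn, and Section VI discusses what remains open.

## II. WPSL and its properties

Let $\Omega$ be the unit square and let $\omega=(z_1,z_2,\dots)$ be independent uniform points in it, called seeds. At step $t$ the rectangle containing $z_t$ is cut into four by the horizontal and vertical segments through $z_t$. A rectangle is thus picked with probability equal to its area, which is the rule of the WPSL. The same construction is known as the random quadtree [17].

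A *block* is any rectangle that is ever produced, and $B^\circ$ is the interior of $B$. A *cell* is a block that is present and uncut at time $t$. There are $N=3t+1$ cells, and $L=\sqrt N$. Two cells are adjacent if they share a segment.

In site percolation we open cells, and in bond percolation we open links between adjacent cells. Everything below applies to both, at any fixed $p\in(0,1)$. We write $\mathsf P,\mathsf E$ for percolation on a given lattice and $\mathbb P,\mathbb E$ for the average over lattices.

The observables are averaged over both. $W$ is the probability that a cluster joins two opposite sides of $\Omega$. $P$ is the mean total size of such clusters divided by $N$. $S$ is the mean of $N^{-1}\sum s^2$, summed over all cluster sizes $s$; leaving out the spanning cluster only lowers it. The size $s$ may be the number of cells, or $N$ times the area as in the site model of Ref. [9].

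We need four properties. Constants written $C_k$ may depend on the generation $k$.

**(i) Self-similarity.** Let $\mathcal B_k$ be the set of $4^k$ blocks of generation $k\ge1$, and let $a_B$ be the area of $B$. Let $\omega_B$ be the sequence of seeds falling in $B^\circ$, mapped affinely to the unit square, and let $t_B$ count those that arrive by time $t$. Let $\mathcal F_k$ record the seeds that cut blocks of generation less than $k$ and, for every other seed, only the member of $\mathcal B_k$ in which it falls.

The position of a seed within that member is uniform. Hence the $\omega_B$, $B\in\mathcal B_k$, are independent copies of $\omega$ and are independent of $\mathcal F_k$, while $a_B$ and $t_B$ are determined by $\mathcal F_k$. Once $B$ has appeared, the lattice inside it is the one built from $\omega_B$ in $t_B$ steps. We have $t_B<t$, and $t_B/t\to a_B$ almost surely.

Each $a_B$ is a product of $2k$ independent uniform variables, so

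$$
\mathbb E\,a_B^{\zeta}=(1+\zeta)^{-2k},\qquad \zeta>-1. \tag{2}
$$

The fourth powers of the widths in $\mathcal B_k$ have mean total $(4/5)^k$, and likewise for the heights. Thus the largest diameter in $\mathcal B_k$ tends to zero almost surely, and so does the largest cell diameter as $t\to\infty$.

**(ii) Each generation appears quickly.** Let $H_t$ be the event that all of $\mathcal B_k$ has appeared by time $t$. A block waits a mean time $1/a_B$ to be cut. Markov's inequality, $\min(1,x)\le\sqrt x$ and Eq. (2) give

$$
\mathbb P(H_t^c)\le t^{-1/2}\sum_{j<k}\sum_{B\in\mathcal B_j}\mathbb E\,a_B^{-1/2}=C_kt^{-1/2}. \tag{3}
$$

**(iii) Few bonds join different blocks.** The mean number $b(t)$ of cells along one side of $\Omega$ obeys $b(0)=1$ and $b(t)=2\,\mathbb E\,b(t_B)$, with $B\in\mathcal B_1$. Since $\mathbb E\sqrt{t_B}\le\frac49\sqrt t$, induction gives $b(t)\le1+9\sqrt t$. A planar graph has at most three edges per vertex. Therefore the mean number of bonds joining different members of $\mathcal B_k$ is at most $C_k\sqrt t$.

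**(iv) No cell is large.** A rectangle of area at least $16\cdot2^{-j}$ contains a product of dyadic intervals of area $2^{-j}$. There are $(j+1)2^j$ such products. If $2^{-j}$ lies between $4\ln t/t$ and $8\ln t/t$, each is free of seeds with probability at most $t^{-4}$. A cell has no seed in its interior, so all cells have area $O(\ln t/t)$ except with probability $O(t^{-2})$.

## III. Scaling limit and conformal coordinates

A lattice may look unusual merely because it is badly drawn. We therefore call a *drawing* any orientation-preserving homeomorphism $\phi$ of $\Omega^\circ$ onto the open unit disc $\mathbb D$. It may depend on the whole sequence $\omega$, and no regularity is assumed. The usual drawing corresponds to a Riemann map of the square.

A quadrilateral $Q$ is a polygon in $\Omega^\circ$ with two disjoint marked boundary arcs. It is crossed if a curve in $Q$ joins the arcs by running through consecutive cells of an open path.

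For a closed round annulus $A\subset\mathbb D$, restrict percolation to the cells whose images meet $A$. Let $\pi_j(A)$ be the $\mathsf P$-probability that at least $j$ clusters of this restriction meet both circles. The case $j=2$ is the alternating four-arm event.

A drawing has the *ordinary scaling limit* if the following hold as $t\to\infty$.

**(C1)** For every quadrilateral $Q$, which may depend on $\omega$ but not on $t$, $\mathsf P(Q\text{ is crossed})$ converges in probability to Cardy's function of the conformal modulus of $\phi(Q)$.

**(C2)** For every $\eta>0$ there is a constant $K$ such that, for each fixed annulus with radii $r<R$, with probability tending to one,

$$
\pi_1(A)\le K(r/R)^{5/48-\eta},\qquad \pi_2(A)\le K(r/R)^{5/4-\eta}.
$$

Both conditions concern macroscopic sets only, and say nothing about how many cells such a set contains. Both hold on the triangular lattice [3–5]. Membership of the ordinary class requires such a drawing, together with the ordinary exponents in Eq. (1).

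**Theorem 1.** *Consider site or bond percolation on the WPSL at any $p\in(0,1)$. If some drawing has the ordinary scaling limit, there are $\epsilon>0$ and $C<\infty$ such that, for all $L$,*

$$
\frac{dW}{dp}\le CL^{3/4-\epsilon},\qquad P\le CL^{-5/48-\epsilon},\qquad S\le CL^{43/24-\epsilon}. \tag{4}
$$

*Hence neither model belongs to the ordinary class.*

Let $m$ be area on $\Omega$, and let $\lambda(E)$ be the area of $\phi(E)$. By (i), $m$ is also the limiting distribution of the cells.

**Theorem 2.** *If a drawing satisfies (C1), then $\lambda$ and $m$ are almost surely mutually singular. In particular, (C1) fails in the usual drawing for every $p$.*

We assume (C1) from now on. A *conformal coordinate* is a map $f\circ\phi$ with $f$ conformal. An orientation-preserving homeomorphism that preserves the moduli of all quadrilaterals is conformal, and by continuity of the modulus it suffices to test countably many polygons (Ref. [18], Ch. I). Cardy's function is strictly monotone. The limiting crossing probabilities in an open set therefore determine the conformal coordinates on it.

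**Lemma 1.** *Let $B\in\mathcal B_k$. (a) After affine rescaling, the conformal coordinates on $B^\circ$ are obtained from $\omega_B$ by the rule that gives those on $\Omega^\circ$ from $\omega$. (b) The conformal coordinates on $\Omega^\circ\setminus B$ are determined by $\mathcal F_k$ and the $\omega_{B'}$ with $B'\in\mathcal B_k$, $B'\ne B$.*

*Proof.* The crossing probability of a quadrilateral in $B^\circ$ is that of its affine image in the lattice built from $\omega_B$ in $t_B$ steps. Here $t_B\to\infty$ independently of $\omega_B$, so (C1) applied to $\omega$ and to $\omega_B$ gives (a). The crossing probability of a quadrilateral disjoint from $B$ does not involve $\omega_B$ at any time, which gives (b). ∎

*Proof of Theorem 2.* For a block $B$ define

$$
\delta_B=\inf_g\big\|\,|g\circ\phi|^2\lambda-m/a_B\big\|,
$$

where the norm is total variation on $B^\circ$ and $g$ runs over holomorphic functions on $\phi(B^\circ)$. Replacing $\phi$ by $f\circ\phi$ multiplies $\lambda$ by $|f'\circ\phi|^2$ and leaves $\delta_B$ unchanged. By Lemma 1(a), $\delta_B$ is independent of $\mathcal F_k$ and has the law of $\delta_\Omega$.

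We first show that $\delta_\Omega>0$ almost surely. Suppose $\delta_\Omega=0$. A minimizing sequence is bounded in $L^2(\mathbb D)$, so a subsequence converges locally uniformly to a holomorphic $g$ with $|g\circ\phi|^2\lambda=m$. Take $f$ with $f'=g$ and call $\psi=f\circ\phi$ a flat coordinate. The equation fixes $|g|$, so a flat coordinate is unique up to a rigid motion.

Let $B,B'$ be the two lower children of $\Omega$, and let $J$ be the middle third of their common side. The diameter $d$ of $\psi(J)$ is finite, and it is positive because $f$ is not constant. Now $\psi/\sqrt{a_B}$ is a flat coordinate for $B$ rescaled to the unit square. By uniqueness and Lemma 1(a), it is determined by $\omega_B$ up to a rigid motion. Approaching $J$ by parallel segments inside $B$ gives $d=\sqrt{a_B}\,D(\omega_B)$ for a fixed function $D$. Similarly $d=\sqrt{a_{B'}}\,D'(\omega_{B'})$. If $U$ is the abscissa of the first seed, then

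$$
\frac{U}{1-U}=\frac{a_B}{a_{B'}}=\frac{D'(\omega_{B'})^2}{D(\omega_B)^2}. \tag{5}
$$

But $U$ is uniform and independent of $(\omega_B,\omega_{B'})$, so Eq. (5) has probability zero.

Next let $h$ be the density of the absolutely continuous part of $\lambda$. Let $z$ be an independent uniform point and $B(k)\in\mathcal B_k$ the block containing it. The partitions $\mathcal B_k$ generate the Borel sets, so martingale differentiation gives, almost surely,

$$
a_{B(k)}^{-1}\,\|\lambda-h(z)m\|_{B(k)^\circ}\to0 . \tag{6}
$$

If $h(z)>0$, the constant $g=(h(z)a_{B(k)})^{-1/2}$ shows that $\delta_{B(k)}\to0$. For every $u>0$ we thus have

$$
\mathbb P(h(z)>0)\le\liminf_k\mathbb P(\delta_{B(k)}<u)=\mathbb P(\delta_\Omega<u).
$$

Letting $u\to0$ shows that $h=0$ almost everywhere. ∎

We use the theorem in the following form. For $0<\zeta<1$, almost surely,

$$
\sum_{B\in\mathcal B_k}a_B^{\zeta}\,\lambda(B^\circ)^{1-\zeta}\to0\qquad(k\to\infty). \tag{7}
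$$

Indeed, the sum equals $\int h_k^{1-\zeta}dm$, where $h_k=\lambda(B^\circ)/a_B$ on $B$. By Eq. (6), $h_k\to0$ almost everywhere. Since $\int h_k\,dm\le\pi$, the functions $h_k^{1-\zeta}$ are uniformly integrable and the sum is at most $\pi^{1-\zeta}$. The same holds for any conformal coordinate onto $\mathbb D$.

## IV. Finite-size scaling and the partition function

For blocks $B'\subset B$, let $\rho(B',B)$ be the number $r$ for which $\phi(B^\circ\setminus B')$ is conformally equivalent to $\{r<|w|<1\}$. Set $\rho(B',B)=1$ if $B'$ touches $\partial B$. We write $\rho_B=\rho(B,\Omega)$, which measures the conformal size of $B$. By Lemma 1(b), it is independent of $\omega_B$.

We need two classical facts due to Grötzsch (Ref. [18], Chs. I and II). First, for nested blocks,

$$
\rho(B'',B)\le\rho(B'',B')\,\rho(B',B). \tag{8}
$$

Second, let a conformal coordinate $\psi$ map $B^\circ$ onto $\mathbb D$ with $0\in\psi(B')$, and put $s=\max_{B'}|\psi|$. Then

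$$
s\le4\rho(B',B),\qquad\text{and}\qquad \rho(B',B)\le\rho_0<1\ \Rightarrow\ s\le s_0(\rho_0)<1. \tag{9}
$$

Applying the first bound after a Möbius map shows that, if $\rho_B\le1/8$,

$$
|w'-w|\le16\rho_B(1-|w|)\qquad\text{for all }w,w'\in\phi(B). \tag{10}
$$

For $\zeta,\alpha>0$ define the partition function

$$
Z_k(\zeta,\alpha)=\mathbb E\sum_{B\in\mathcal B_k}a_B^{\zeta}\rho_B^{\alpha}.
$$

Equation (8) and Lemma 1 give $Z_{k+l}\le Z_kZ_l$. On a regular lattice $\rho_B^2$ is comparable to $a_B$ in the bulk, so $Z_k(\zeta,2-2\zeta)$ does not decay. On the WPSL it does.

**Lemma 2.** *If $\sqrt2-1<\zeta<1$, then $\inf_kZ_k(\zeta-\epsilon,\,2-2\zeta-\epsilon)=0$ for all sufficiently small $\epsilon>0$.*

*Proof.* Put $\alpha=2-2\zeta$. It suffices to find one $k$ with $Z_k(\zeta,\alpha)<1$. By continuity this persists when both arguments are lowered slightly, and submultiplicativity does the rest.

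Each side of $\Omega$ is touched by $2^j$ blocks of generation $j$. By Eq. (2), the blocks touching $\partial\Omega$ have mean total weight $\sum a_B^\zeta$ at most $4[2/(1+\zeta)^2]^j$. Since $\zeta>\sqrt2-1$, we can fix $j$ so that this is below $1/4$. All other blocks have $\rho_B<1$, so there is a constant $\rho_0<1$ with

$$
\mathbb E\sum_{B\in\mathcal B_j}a_B^\zeta\,\mathbf 1\{\rho_B>\rho_0\}\le\tfrac12 . \tag{11}
$$

For $B\in\mathcal B_{nj}$, let $\Omega=B_0\supset B_1\supset\dots\supset B_n=B$ be its ancestors in generations divisible by $j$. Call step $i$ *good* if $\rho(B_i,B_{i-1})\le\rho_0$. Let $T_n$ be the contribution to $Z_{nj}$ of the blocks whose first and last steps are good.

Split a general chain into its initial bad steps, its final bad steps and the part between. By Lemma 1 the three parts are independent. Equation (8) bounds $\rho_B$ by the value of $\rho$ across the middle part, and by Eq. (11) each outer bad step costs a factor $1/2$. Hence

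$$
Z_{lj}\le2^{-l}+\sum_{n=1}^{l}(l-n+1)\,2^{-(l-n)}\,T_n .
$$

It remains to show that $T_n\to0$.

Let $n\ge2$ and fix a block $B_1$ for which the first step is good. Choose a conformal coordinate $\psi$ of $\Omega^\circ$ onto $\mathbb D$ with $0\in\psi(B_1)$, and let $\lambda_\psi$ be the corresponding area measure. By Eq. (9), $|\psi|\le s_0$ on $B_1$. A block $B\subset B_1$ is then surrounded in $\mathbb D$ by a round annulus of outer radius $1-s_0$ whenever its image is smaller than that. Thus

$$
\rho_B\le\frac{\operatorname{diam}\psi(B)}{1-s_0}.
$$

Suppose that the last step is also good. Map $B_{n-1}^\circ$ onto $\mathbb D$ as in Eq. (9), so that $B$ lies in $\{|w|\le s_0\}$. In this coordinate, the mean value inequality gives $|\psi'|^2\le\lambda_\psi(B_{n-1}^\circ)/[\pi(1-s_0)^2]$ on that smaller disc. Therefore $\rho_B^2\le C\lambda_\psi(B_{n-1}^\circ)$, with $C$ depending only on $\rho_0$.

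Each $B_{n-1}$ contains $4^j$ blocks $B$, all of smaller area. The contribution of the given $B_1$ is consequently at most

$$
C\,4^j\sum_{B'\in\mathcal B_{(n-1)j}}a_{B'}^{\zeta}\,\lambda_\psi(B'^{\circ})^{1-\zeta}.
$$

By Eq. (7) this is bounded by a constant and tends to zero almost surely. Summing over the $4^j$ choices of $B_1$ and taking expectations gives $T_n\to0$. ∎

The next lemma turns one contracting step into a power law.

**Lemma 3.** *Fix $k\ge1$ and $\xi>0$. Let $y(t)\ge0$ be finite numbers and $c_B=c_B(t)\ge0$ random variables. Suppose that*

$$
y(t)\le\mathbb E\sum_{B\in\mathcal B_k}c_B\,y(t_B)+Ct^{\xi}\quad(t\ge1),\qquad
\limsup_{t\to\infty}\mathbb E\sum_{B\in\mathcal B_k}c_B\Big(\frac{t_B+1}{t}\Big)^{\xi}<1 .
$$

*Then $y(t)=O(t^\xi)$.*

*Proof.* The last expectation is at most $1-\theta$ for some $\theta>0$ and all $t\ge t_0$. Choose $K\ge C/\theta$ with $y(t)\le K(t+1)^\xi$ for $t<t_0$. Since $t_B<t$, induction extends this bound to all $t$. ∎

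## V. Site/bond percolation on WPSL

We now assume (C1) and (C2) and prove Theorem 1. For fixed $k$ we use only finitely many annuli. They are selected from a fixed countable family in a way that does not depend on $t$. With probability tending to one, all of them obey (C2). Also, the cells become so small that any two disjoint compact sets we use are met by disjoint sets of cells.

On $H_t$, delete the cells of a block $B\in\mathcal B_k$. Let $q_j(B)$ be the $\mathsf P$-probability that at least $j$ of the remaining clusters contain both a cell adjacent to $B$ and a cell touching $\partial\Omega$. Set $q_j(B)=1$ if $B$ itself touches $\partial\Omega$. These numbers do not involve $\omega_B$.

When $\rho_B$ is small, Eq. (10) provides an annulus around $\phi(B)$ whose radii have ratio at most $C\rho_B$. The clusters cross it and remain distinct in it. Hence, with probability tending to one,

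$$
q_1(B)\le C\rho_B^{5/48-\eta},\qquad q_2(B)\le C\rho_B^{5/4-\eta}. \tag{12}
$$

The constant depends on $\eta$ but not on $k$. Enlarging it covers the case where $\rho_B$ is not small.

### A. Spanning probability $W(p)$

Counting pivotal sites directly would require Lemma 2 at $\zeta=3/8$. This lies below $\sqrt2-1$, the growth exponent of the number of cells along a side [19]. We therefore use a quadratic quantity, for which $\zeta=3/4$.

The *pattern* $\Gamma_B$ of a block records which of its boundary cells are connected to each other inside $B$. In the site model it also records which of them are open. Let $\sigma_e\in\{0,1\}$ be the state of a site or bond, and put

$$
X_B=\mathsf E\Big[\sum_{e\text{ in }B}(\sigma_e-p)\,\Big|\,\Gamma_B\Big],\qquad I_B=\mathsf E X_B^2,\qquad i(t)=\mathbb E\,I_\Omega .
$$

Up to a constant factor, $I_B$ is the Fisher information about $p$ contained in the pattern. Clearly $I_\Omega\le3N$. Spanning is determined by $\Gamma_\Omega$, so differentiating the product measure gives

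$$
p(1-p)\frac{dW}{dp}=\mathbb E\,\mathsf E[\mathbf 1_{\rm span}X_\Omega]\le\sqrt{i(t)} . \tag{13}
$$

Write $\Pi=\mathsf E[\,\cdot\,|\Gamma_\Omega]$ and $\|X\|^2=\mathsf EX^2$. On $H_t$, the pattern $\Gamma_\Omega$ is determined by the patterns of the blocks in $\mathcal B_k$ and the bonds joining different blocks. Consequently

$$
X_\Omega=\Pi\Big(X_0+\sum_{B\in\mathcal B_k}X_B\Big), \tag{14}
$$

where $X_0$ is the sum of $\sigma_e-p$ over the joining bonds, and is zero in the site model. The $X_B$ are independent and centered under $\mathsf P$. For any $\mathcal C\subset\mathcal B_k$ it follows that

$$
\Big\|\Pi\sum_{B\in\mathcal C}X_B\Big\|^2\le\sum_{B\in\mathcal C}I_B . \tag{15}
$$

To improve this, let $X$ be the sum of the $X_B$ over a group of blocks whose images lie in the hole of an annulus. Let $\mathcal A$ be the event that two clusters cross the annulus. If $\mathcal A$ fails, an open path between cells touching $\partial\Omega$ that visits the group must enter and leave through the same crossing cluster. It can be rerouted within that cluster, so $\Gamma_\Omega$ does not depend on the states in the group. Since $X$ is centered and independent of $\mathcal A$,

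$$
\Pi X=\Pi(X\mathbf 1_{\mathcal A}). \tag{16}
$$

The same argument, with the event defining $q_2(B)$, gives

$$
\|\Pi X_B\|^2\le q_2(B)\,I_B . \tag{17}
$$

**Lemma 4.** *For $0<\eta<1/6$ there is a constant $C$, independent of $k$, and an event $G_t\subset H_t$ of probability tending to one, on which every $\mathcal C\subset\mathcal B_k$ satisfies*

$$
\Big\|\Pi\sum_{B\in\mathcal C}X_B\Big\|^2\le C\sum_{B\in\mathcal C}\rho_B^{1/2-3\eta}I_B .
$$

*Proof.* Say that $B$ has class $n$ if $2^{-n-1}<\rho_B\le2^{-n}$. We claim that the blocks of class $n$ in $\mathcal C$ satisfy Eq. (15) with an extra factor $C2^{-n(1/2-2\eta)}$ on the right. The lemma follows by Cauchy–Schwarz over $n$ with weights $2^{-n\eta}$. For bounded $n$ the claim is Eq. (15), so let $n$ exceed a large absolute constant.

Tile $\mathbb D$ by the maximal dyadic squares $\Delta$ whose distance from the unit circle is at least four times their side $\ell$. That distance is then below $11\ell$. The closed $\ell$-neighborhood of each tile meets the corresponding neighborhoods of only a bounded number of others.

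Divide each tile into $2^n\times2^n$ small squares. Mark a point in the image of each block, and group the blocks according to the small square containing that point. Label a group by the center $x$ of its square, and let $X_x$ be the sum of its $X_B$.

By Eq. (10), the image of the group lies within $r/2$ of $x$, where $r=C_02^{-n}\ell$ and $C_0$ is absolute. Let $\mathcal A_x$ be the event that two clusters cross the annulus about $x$ with radii $r$ and $\ell$. By Eq. (16), we may replace the sum over the groups in $\Delta$ by

$$
V_\Delta=\sum_{x\in\Delta}X_x\mathbf 1_{\mathcal A_x}.
$$

Take $x,x'\in\Delta$, and put $d=|x-x'|$ and $d_*=\max(d,3r)$. Two distinct crossing clusters remain distinct in any concentric sub-annulus. Hence $\mathcal A_x\cap\mathcal A_{x'}$ implies the two-cluster event in the following annuli:

- those about $x$ and about $x'$ with radii $r$ and $d/3$, if $d>3r$;
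- that about $x$ with radii $2d_*$ and $\ell$, if $2d_*<\ell$.

These annuli are disjoint from each other and from both groups. Independence and (C2), with $\kappa=5/4-\eta$, give

$$
\mathsf E\big[|X_xX_{x'}|\mathbf 1_{\mathcal A_x}\mathbf 1_{\mathcal A_{x'}}\big]\le C\Big(\frac{r^2}{d_*\ell}\Big)^{\kappa}\|X_x\|\,\|X_{x'}\| .
$$

For fixed $x$, the sum of the prefactor over $x'$ is at most

$$
C2^{-n\kappa}\sum_{v\in\mathbb Z^2,\ |v|\le2^{n+1}}(1+|v|)^{-\kappa}\le C2^{-n(2\kappa-2)} .
$$

Using $2\|X_x\|\|X_{x'}\|\le\|X_x\|^2+\|X_{x'}\|^2$, we obtain

$$
\|V_\Delta\|^2\le C2^{-n(1/2-2\eta)}\sum_{x\in\Delta}\|X_x\|^2 .
$$

Each $V_\Delta$ is centered and depends only on cells meeting the $\ell$-neighborhood of $\Delta$. It is thus independent of all but a bounded number of the others, so $\|\sum V_\Delta\|^2\le C\sum\|V_\Delta\|^2$. Since $\|X_x\|^2$ is the sum of the $I_B$ in its group, the claim follows. ∎

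We must now average over lattices, taking care that $I_B$ could be unusually large when $G_t$ fails. Fix $\Lambda>1$ and call $B$ *heavy* if $I_B>\Lambda\,i(t_B)$. Given $\mathcal F_k$, blocks are heavy independently, each with probability at most $1/\Lambda$.

For the blocks that are not heavy, use Lemma 4 on $G_t$ and Eq. (15) off $G_t$. Their contribution to Eq. (14) has squared norm at most

$$
\sum_B\Big[C\rho_B^{1/2-3\eta}I_B+\Lambda\mathbf 1_{G_t^c}\,i(t_B)\Big].
$$

For the heavy blocks, use Eq. (17) if there is only one and Eq. (15) otherwise. Their contribution has squared norm at most

$$
\sum_BI_B\Big[q_2(B)+\mathbf 1\{\text{some block other than }B\text{ is heavy}\}\Big].
$$

Every factor multiplying $I_B$ is independent of $\omega_B$. Averaging over $\omega_B$ therefore replaces $I_B$ by $i(t_B)$. Properties (ii) and (iii) show that $H_t^c$ and $X_0$ contribute $O(\sqrt t)$. Altogether,

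$$
i(t)\le\mathbb E\sum_{B\in\mathcal B_k}c_B\,i(t_B)+C_k\sqrt t,\qquad
c_B=3\cdot\mathbf 1_{H_t}\Big[C\rho_B^{1/2-3\eta}+q_2(B)+\Lambda\mathbf 1_{G_t^c}+\frac{4^k}{\Lambda}\Big].
$$

Take $\epsilon<1/4$ from Lemma 2 with $\zeta=3/4$, and set $\eta=\epsilon/3$ and $\xi=3/4-\epsilon$. By Eq. (12) and bounded convergence, the upper limit in Lemma 3 is at most

$$
C\,Z_k\big(\tfrac34-\epsilon,\tfrac12-\epsilon\big)+3\cdot16^k/\Lambda ,
$$

with $C$ independent of $k$. Choosing first $k$ and then $\Lambda$ makes this less than one. Thus $i(t)=O(t^{3/4-\epsilon})$, and Eq. (13) gives

$$
dW/dp=O(L^{3/4-\epsilon}). \tag{18}
$$

### B. Percolation probability $P$

Let $Y(t)$ be the mean number of cells joined by an open path to a cell touching $\partial\Omega$. Every cell of a spanning cluster is counted in $Y$.

If such a cell lies in $B\in\mathcal B_k$, it is joined inside $B$ to a boundary cell of $B$. Unless $B$ touches $\partial\Omega$, the event defining $q_1(B)$ must also occur. The two events use disjoint sites or bonds, and $q_1(B)$ is independent of $\omega_B$. With Eq. (3) we get

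$$
Y(t)\le\mathbb E\sum_{B\in\mathcal B_k}\mathbf 1_{H_t}\,q_1(B)\,Y(t_B)+C_k\sqrt t .
$$

Now take a small $\epsilon$ from Lemma 2 with $\zeta=91/96$, for which $2-2\zeta=5/48$. Set $\eta=\epsilon$ and $\xi=91/96-\epsilon>1/2$. By Eq. (12), the upper limit in Lemma 3 is at most $CZ_k(\xi,\frac5{48}-\epsilon)$, which is less than one for a suitable $k$. Hence $Y(t)=O(t^\xi)$ and

$$
P\le Y/N=O(L^{-5/48-2\epsilon}). \tag{19}
$$

The mean mass of the spanning clusters is therefore $O(L^{91/48-2\epsilon})$.

### C. Mean cluster size $S$

Two distinct cells lie in different children of a unique block. If they are connected, each is joined, within its own child, to a boundary cell of that child. Let $\chi(t)$ be the mean number of ordered pairs of distinct cells with the latter property. Then $S\le1+\chi/N$.

Separate the pairs according to whether they lie in the same child of $\Omega$. The children are independent given $\mathcal F_1$, so

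$$
\chi(t)\le\mathbb E\sum_{B\in\mathcal B_1}\chi(t_B)+12\max_{t'<t}Y(t')^2 .
$$

The last term is $O(t^{2\xi})$, with $\xi$ as in Section V B. By Eq. (2), $\mathbb E\sum_{B\in\mathcal B_1}a_B^{2\xi}=4/(1+2\xi)^2<1$. Lemma 3 with exponent $2\xi$ gives $\chi(t)=O(t^{2\xi})$, that is,

$$
S=O(L^{43/24-4\epsilon}). \tag{20}
$$

If clusters are measured by area, property (iv) multiplies sizes by at most $C\ln t$, outside an event that adds only $O(1/t)$ to $P$ and $S$. The logarithms are absorbed by decreasing $\epsilon$. Equations (18)–(20) prove Theorem 1. ∎

| Exponent | Regular 2d lattice | WPSL, simulation [9] | WPSL, given the ordinary scaling limit |
|---|---|---|---|
| $\nu$ | $4/3$ | $1.635$ | $>4/3$ |
| $\beta/\nu$ | $5/48\approx0.1042$ | $0.1357$ | $>5/48$ |
| $\gamma/\nu$ | $43/24\approx1.7917$ | $1.728$ | $<43/24$ |
| $d_f$ | $91/48\approx1.8958$ | $1.864$ | $<91/48$ |
| $\tau$ | $187/91\approx2.0549$ | $2.0728$ | $>187/91$ |

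**Table I.** Consequences of Theorem 1 for both site and bond percolation, whenever the exponents exist. The last row also assumes the scaling relation $\tau=1+2/d_f$. The table in Ref. [9] lists $1.75$ for the regular value of $\nu$; the accepted value is $4/3$.

## VI. Summary and discussion

We have shown that the WPSL cannot have both the scaling limit and the exponents of ordinary planar percolation. This holds for site and bond percolation, at every $p$ and in every drawing. Cardy's formula forces the sites onto a set of zero area, and the ordinary scaling limit then shifts every exponent in Eq. (1) by a nonzero amount. The shifts have the signs seen in the simulations.

Reference [9] leaves open which feature of the lattice is responsible, and points to the power-law coordination number distribution as a candidate. Our proof never uses that distribution. It rests on Eq. (5): two adjacent blocks would have to agree on the size of their common side, although the ratio of their areas is independent of what lies inside them.

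We have not proved that a drawing satisfying (C1) and (C2) exists. If none does, the WPSL leaves the ordinary class through its scaling limit, and we say nothing about its exponents. We also obtain no numerical value of $\epsilon$, and we do not prove that the site and bond exponents are equal.

We close with a heuristic estimate, which is not part of the proof. If the mismatch along the cuts could be ignored, a block of generation $k$ would have $\rho_B\approx2^{-k}$. Equation (2) would then make $Z_k(\zeta,\alpha)$ marginal at $\zeta=2^{1-\alpha/2}-1$. Inserting the arm exponents $\alpha=5/48$ and $5/4$ suggests

$$
d_f\approx2\,(2^{91/96}-1)=1.858,\qquad 1/\nu\approx2\,(2^{3/8}-1)=0.594 .
$$

The measured values are $1.864$ and $0.6115$ [9]. We do not expect these formulas to be exact, but their closeness favors the alternative in which the WPSL is conformally invariant on a singular random surface. Constructing that surface, and showing that it is the same for sites and bonds, are the natural next steps.
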